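# Bounded symbols on vector-valued $H^p$ model spaces, and a dichotomy for embedding measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looi and Ma recently proved that every bounded truncated Toeplitz operator on a scalar model space $K^2_\theta$ has a bounded symbol only if $\theta$ is one-component. We solve the bounded symbol problem for operators between any two model spaces, scalar or $\mathbb C^d$-valued, for every exponent $1<p<\infty$. The existence of BMO symbols already forces our geometric condition. We also prove that the classes of embedding measures of $K^p_\theta$, $1\le p<\infty$, are pairwise distinct unless $\theta$ is one-component.

## 1. Introduction

### Known results

A nonconstant inner function $\theta$ on the unit disk $\mathbb D$ is *one-component* if $\{|\theta|<t\}$ is connected for some $t\in(0,1)$. Put $K^p_\theta=H^p\cap\theta\,\overline{zH^p}$. Let $\mathcal C_p(\theta)$ be the class of finite measures $\mu$ on the circle $\mathbb T$ such that $\int|f|^p\,d|\mu|\le C\|f\|_p^p$ for all $f\in K^p_\theta$ continuous on $\overline{\mathbb D}$.

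Sarason [Sa] asked whether every bounded truncated Toeplitz operator on $K^2_\theta$ has a bounded symbol. Baranov, Chalendar, Fricain, Mashreghi and Timotin [BCFMT] found counterexamples and conjectured that the answer is positive exactly for one-component $\theta$. Baranov, Bessonov and Kapustin [BBK] proved sufficiency. They also showed that the property is equivalent to $\mathcal C_1(\theta^2)=\mathcal C_2(\theta^2)$, and to a weak factorization with four products. Necessity was proved by Looi [Lo] and by Ma [Ma].

**Theorem** ([BBK], [Lo], [Ma]). *The following are equivalent: $\theta$ is one-component; every bounded truncated Toeplitz operator on $K_\theta^2$ has a bounded symbol; the normalized rank-one operators associated with point evaluations have uniformly bounded symbols.*

For $p\ne2$, Kulikov [Ku] obtained bounded symbols, and a weak factorization by infinite series, in the Paley–Wiener case. Operators between two different model spaces [CP] and matrix-valued operators [KT] have also been studied. I know of no previous characterization of the bounded symbol property in any of these three settings.

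For embeddings, Aleksandrov [A2] proved that $\theta$ is one-component if and only if the classes of embedding measures on $\overline{\mathbb D}$ coincide for *all* $p\in(0,\infty)$. The theorem above reduces this to the pair of exponents $(1,2)$, with $\theta^2$ in place of $\theta$.

### New results

Let $m$ be normalized Lebesgue measure on $\mathbb T$, and let $\langle f,g\rangle=\int g^*f\,dm$. A bounded analytic $d\times d$ matrix function $\Theta$ is *inner* if it is unitary a.e. on $\mathbb T$. It is *pure* if $\|\Theta(0)\|<1$; this only excludes constant unitary summands. Put
$$K^p_\Theta=\{f\in H^p(\mathbb C^d): f^*\Theta\in zH^p\},$$
$$k_w(z)=\frac{I-\Theta(z)\Theta(w)^*}{1-\bar wz},\qquad \tilde k_w(z)=\frac{\Theta(z)-\Theta(w)}{z-w}.$$
The columns of both kernels lie in $K^\infty_\Theta$.

**Definition.** A pure inner function $\Theta$ is *balanced* if $\det\Theta$ is one-component and
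$$1-|\det\Theta(z)|\le C\,(1-\|\Theta(z)\|),\qquad z\in\mathbb D.$$

Fix pure inner functions $\Theta_1,\Theta_2$ of sizes $d_1,d_2$, with kernels $k^i_w,\tilde k^i_w$. Fix exponents
$$1<p,q<\infty,\qquad \frac1r=\frac1p+\frac1q\le1 .$$
Primes denote conjugate exponents. A bounded operator $A:K^p_{\Theta_1}\to K^{q'}_{\Theta_2}$ is a *truncated Toeplitz operator* if some matrix function $\Phi\in\bigcup_{s>1}L^s$, called a *symbol* of $A$, satisfies
$$\langle Af,g\rangle=\int g^*\Phi f\,dm,\qquad f\in K^\infty_{\Theta_1},\ g\in K^\infty_{\Theta_2}. \tag{1.1}$$
Every $\Phi\in L^{r'}$ defines such an operator. The main case is $q=p'$: then $A$ maps $K^p_{\Theta_1}$ to $K^p_{\Theta_2}$, and $r'=\infty$.

For $w\in\mathbb D$ and unit vectors $x_i\in\mathbb C^{d_i}$, the *elementary operators* are
$$f\mapsto\langle f,k^1_wx_1\rangle\,\tilde k^2_wx_2,\qquad f\mapsto\langle f,\tilde k^1_wx_1\rangle\,k^2_wx_2 .$$
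By Cauchy's formula they have the bounded symbols $\Theta_2x_2x_1^*/(z-w)$ and $(\Theta_1x_1x_2^*/(z-w))^*$.

Let $X^s$ be the space of $d_1\times d_2$ matrix functions $F$ with $F\Theta_2\in zH^s$ and $F^*\Theta_1\in zH^s$. Finally, put $Y=\mathrm{BMO}$ if $r=1$ (with the mean included in the norm), and $Y=L^{r'}$ if $r>1$.

**Theorem 1.** *The following are equivalent.*

* (a) *$\Theta_1\oplus\Theta_2$ is balanced.*
* (b) *Every bounded truncated Toeplitz operator $K^p_{\Theta_1}\to K^{q'}_{\Theta_2}$ has a symbol in $L^{r'}$.*
* (c) *Every nuclear truncated Toeplitz operator $K^p_{\Theta_1}\to K^{q'}_{\Theta_2}$ has a symbol in $Y$.*
* (d) *There is $C$ such that every elementary operator $R$ has a symbol with $\|\Phi\|_Y\le C\|R\|$.*
* (e) *There is $C$ such that every $F\in X^r$ can be written as $F=\sum_{n=1}^{d_1+d_2}f_ng_n^*$, with $f_n\in K^p_{\Theta_1}$, $g_n\in K^q_{\Theta_2}$ and $\sum\|f_n\|_p\|g_n\|_q\le C\|F\|_r$.*

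*For scalar functions $\theta_1,\theta_2$, condition (a) says that both are one-component and $1-|\theta_1|\asymp1-|\theta_2|$ in $\mathbb D$.*

The theorem of Looi and Ma follows from the case $\Theta_1=\Theta_2=\theta$, $p=q=2$. Even in that case Theorem 1 says more. Every non-one-component space carries a trace class truncated Toeplitz operator that has an $L^2$ symbol but no BMO symbol. In the one-component case, two products suffice instead of four.

**Theorem 2.** *Let $\theta$ be a nonconstant scalar inner function that is not one-component, and let $1\le p<q<\infty$. Then some positive absolutely continuous measure on $\mathbb T$ belongs to $\mathcal C_q(\theta)$ but not to $\mathcal C_p(\theta)$.*

For one-component $\theta$ all these classes coincide [A2, Theorem 1.4]. Hence the classes $\mathcal C_p(\theta)$, $1\le p<\infty$, are either all equal or pairwise distinct, and any two exponents detect the one-component property.

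Section 7 shows that BMO cannot be replaced by any $L^t$ with $t<\infty$, and that Theorem 2 fails for $p<q<1$.

Testing on rank-one operators goes back to [BCFMT], and Möbius invariance is used in [Lo] and [Ma]. Those two proofs lift paths through a scalar function using its hyperbolic derivative. We use instead a dimension count for kernels placed along a radius. For sufficiency we combine the positive majorants of [Vo] and [BBK] with a block matrix version of Dyakonov's factorization argument (see [BBK, Proposition 4.1]).

We use standard facts on Hardy spaces and BMO from [Ga], and on weights and the Hardy–Littlewood maximal operator $\mathcal M$ from [St]. Implied constants may depend on the fixed inner functions and exponents. In (2.5)–(2.10) they depend only on the matrix size and the exponents.

## 2. Geometry and kernel estimates

In this section $\Theta$ is pure of size $d$. Put
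$$\vartheta=\det\Theta,\quad \rho=1-\|\Theta\|,\quad \delta=1-|\vartheta|,\quad \Omega=\{\delta>\tfrac12\},\quad \ell(\xi)=\operatorname{dist}(\xi,\Omega).$$
The set $\Omega$ is nonempty because $\vartheta$ is inner and nonconstant. If $s_{\min}$ is the least singular value of $\Theta(z)$, then
$$0<\rho\le1-s_{\min}\le\delta\le d(1-s_{\min}). \tag{2.1}$$
The map $f\mapsto\tilde f=\bar z\Theta^T\bar f$ is a bijection of $K^s_\Theta$ onto $K^s_{\Theta^T}$ that preserves $|f|$ on $\mathbb T$. Transposition does not change $\rho$ or $\delta$.

Let $\beta$ be the distance in the metric $2|dz|/(1-|z|^2)$, and let $\omega_w$ be harmonic measure at $w$. Both $\rho$ and $\delta$ are infima of positive harmonic functions. So Harnack's inequality gives
$$\rho(z)\le e^{\beta(z,w)}\rho(w),\qquad \delta(z)\le e^{\beta(z,w)}\delta(w). \tag{2.2}$$

If $\xi\in\mathbb T$ and $\ell(\xi)>0$, then $\vartheta$ and every $h\in K^1_\vartheta$ continue analytically to $\Delta_\xi=\{|z-\xi|<\ell(\xi)/4\}$. The continuations are the usual reflections $\vartheta(z)=1/\overline{\vartheta(1/\bar z)}$ and $h(z)=z^{-1}\vartheta(z)\overline{\tilde h(1/\bar z)}$. Thus
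$$|\vartheta(z)|\le2,\qquad |h(z)|\le2|\tilde h(1/\bar z)|\qquad(z\in\Delta_\xi,\ |z|>1). \tag{2.3}$$

The scalar case of the next lemma is essentially known; compare [A2] and [NR].

**Lemma 3.** *The following are equivalent.*

* (G1) *$\Theta$ is balanced.*
* (G2) *$\delta(z)\lesssim\rho(w)$ for all $z\in\mathbb D$ and $w\in[0,z]$.*
* (G3) *$\inf\{\rho(w):w\in[0,z],\ z\in\Omega\}>0$.*

*If they hold, then $\ell>0$ a.e. on $\mathbb T$, and for each $\eta>0$ there is $c_\eta>0$ with*
$$\rho((1-y)\xi)\ge c_\eta\qquad(\xi\in\mathbb T,\ 0<y\le1,\ y\ge\eta\,\ell(\xi)). \tag{2.4}$$

*Proof.* By Aleksandrov's theorem [A2, Theorem 1.2], a one-component $\vartheta$ satisfies
$$\frac{|1-\overline{\vartheta(w)}\vartheta(z)|}{|1-\bar wz|}\le C\,\frac{1-|\vartheta(w)|^2}{1-|w|^2},\qquad z,w\in\mathbb D .$$
For $w\in[0,z]$ we have $|1-\bar wz|\le1-|w|^2$, so $\delta(z)\le2C\delta(w)$. Hence (G1) implies (G2). Clearly (G2) implies (G3).

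Assume (G3). For $\xi,y$ as in (2.4), choose $z\in\Omega$ with $|z-\xi|\le2y/\eta$. Then $\beta((1-y)z,(1-y)\xi)\le4/\eta$, and (2.2) gives (2.4). If $\ell(\xi)=0$, then $\rho$ is bounded below on the whole radius ending at $\xi$. Since $\Theta$ is inner, $\ell>0$ a.e.

If $y\le\ell(\xi)/8$, then (2.3) and Cauchy's estimate give $\delta((1-y)\xi)\lesssim y/\ell(\xi)$. On the other hand, (2.4) at height $\ell(\xi)/8$ and (2.2) give $\rho((1-y)\xi)\gtrsim y/\ell(\xi)$. Together with (2.4) for larger $y$, this proves $\delta\lesssim\rho$.

Since $\delta\geq\rho$, there is $t\in(\frac12,1)$ such that $\{|\vartheta|<t\}$ contains every segment $[0,z]$ with $z\in\Omega$. It remains to see that each component $O$ of this set meets $\Omega$. If not, the function equal to $\log(t/|\vartheta|)$ on $O$ and to $0$ elsewhere is bounded and subharmonic, with radial limits $0$ a.e. It is therefore nonpositive, a contradiction. ∎

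For $\theta_1\oplus\theta_2$ we have $\rho=\min_i(1-|\theta_i|)$ and $\delta\asymp\max_i(1-|\theta_i|)$. So (G2) proves the last sentence of Theorem 1.

We turn to kernels. Write $y=1-|w|$. On $\mathbb T$,
$$\|k_w(\xi)\|=\|\tilde k_w(\xi)\|=\frac{\|\Theta(\xi)-\Theta(w)\|}{|\xi-w|},$$
and the kernels of $\Theta^T$ have the same norm. By (2.1) there is a unit vector $x_w$ with $|\Theta(w)^*x_w|\le1-\delta(w)/d$. It satisfies
$$|k_w(z)x_w|\ge\frac{\delta(w)}{d\,|1-\bar wz|},\qquad z\in\mathbb D. \tag{2.5}$$
For $1<s<\infty$ there is $\gamma=\gamma(s)>0$ such that
$$\|k_w\|_s\lesssim y^{-1/s'},\qquad \min_{|x|=1}\|k_wx\|_s\lesssim\rho(w)^\gamma y^{-1/s'}. \tag{2.6}$$
The first bound follows from $\|k_w(\xi)\|\le2/|\xi-w|$. For the second, choose $x$ with $|\Theta(w)^*x|=\|\Theta(w)\|$, so that $\|k_wx\|_2^2\le2\rho(w)/y$. Then interpolate with the first bound by Hölder's inequality.

For integers $j\ge1$ let $E_j=\{\xi\in\mathbb T:|\xi-w|\le e^jy\}$, so that $m(E_j)\asymp\min(1,e^jy)$. For $1\le s<\infty$,
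$$\|k_w\|_s^s\lesssim\sum_{1\le j\le 1+\log(2/y)}(e^jy)^{-s}\int_{E_j}\|\Theta-\Theta(w)\|^s\,dm. \tag{2.7}$$

**Lemma 4.** *Let $0<\mu\le1$, $1<s<\infty$ and $0<\eta<1$. If $\delta\le\mu$ on the geodesic segment from $u$ to $v$, then*
$$\|\Theta(u)-\Theta(v)\|\le2\mu\,\beta(u,v). \tag{2.8}$$
*If $\delta(v)\le\mu$ for all $v\in[0,w]$ with $\beta(v,w)\le j$, then*
$$\int_{E_j}\|\Theta-\Theta(w)\|^s\,dm\lesssim\mu j^s\,m(E_j). \tag{2.9}$$
*If $\delta\le\mu$ on $[0,w]$, then*
$$\|k_w\|_1\lesssim\mu^{1-\eta}(1+\beta(0,w))^2. \tag{2.10}$$

*Proof.* Fix $v\in\mathbb D$ and write $\Theta(v)=PW$ with $P\ge0$ and $W$ unitary. For a unit vector $x$, the function $b=x^*(I-\Theta W^*)x$ satisfies $0\le\operatorname{Re}b\le2$ and $0\le b(v)\le\delta(v)$.

The Schwarz lemma gives $(1-|v|^2)|b'(v)|\le2\delta(v)$. The norm of a matrix is at most twice its numerical radius, so $(1-|v|^2)\|\Theta'(v)\|\le4\delta(v)$. This proves (2.8).

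Since $b(v)$ is real, M. Riesz's theorem gives
$$\int|b|^s\,d\omega_v\lesssim\int(\operatorname{Re}b)^s\,d\omega_v\le2^{s-1}\delta(v).$$
By polarization, $\int\|\Theta-\Theta(v)\|^s\,d\omega_v\lesssim\delta(v)$. Now take $v\in[0,w]$ with $\beta(v,w)=\min(j,\beta(0,w))$. Then $d\omega_v/dm\gtrsim1/m(E_j)$ on $E_j$, and $\|\Theta(v)-\Theta(w)\|\le2\mu j$. This proves (2.9).

Finally, (2.9) with $1/s=1-\eta$ bounds the mean of $\|\Theta-\Theta(w)\|$ over $E_j$ by $C\mu^{1-\eta}j$. Inserting this in (2.7) with exponent $1$ gives (2.10). ∎

**Lemma 5.** *Suppose that $\vartheta$ is not one-component. For every $\varepsilon\in(0,\frac12)$ there is $w\in\mathbb D$ with $\delta(w)=\varepsilon$ such that, for $1<s<\infty$ and $j\ge1$,*
$$\int_{E_j}\|\Theta-\Theta(w)\|^s\,dm\lesssim\varepsilon j^sm(E_j),\qquad \|k_w\|_s\lesssim\varepsilon^{1/s}y^{-1/s'}.$$
*The constants do not depend on $\varepsilon$ or $j$.*

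*Proof.* Condition (G3) fails for the scalar function $\vartheta$. So there are $z\in\Omega$ and $v\in[0,z]$ with $\delta(v)<\varepsilon e^{-1/\varepsilon}$. Let $w$ be the first point of $[v,z]$ at which $\delta=\varepsilon$. Then $\delta\le\varepsilon$ on $[v,w]$, and $\beta(v,w)>1/\varepsilon$ by (2.2).

The first estimate follows from (2.9) if $j\le1/\varepsilon$, and is trivial if $j>1/\varepsilon$. The second follows from the first and (2.7). ∎

## 3. Rigidity at the exponent one

Let $\rho_i,\delta_i$ belong to $\Theta_i$, and let $\rho,\delta,\Omega$ belong to $\Theta_1\oplus\Theta_2$. Thus $\rho=\min(\rho_1,\rho_2)$ and $\delta\le\delta_1+\delta_2$. In this section $(i,j)$ stands for either $(1,2)$ or $(2,1)$.

**Proposition 6.** *Suppose that for some $\gamma\in(0,1]$, some $C_0$, and both choices of $(i,j)$,*
$$(1-|w|^2)|f(w)|\le C_0\,\rho_j(w)^\gamma\|f\|_1\qquad(f\in K^\infty_{\Theta_i},\ w\in\mathbb D). \tag{3.1}$$
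*Then $\Theta_1\oplus\Theta_2$ is balanced.*

*Proof.* We first move the origin. Let $\tau$ be an automorphism of $\mathbb D$ and $\Psi=\Theta_i\circ\tau$. We claim that
$$(1-|u|^2)|f(u)|\le C_0\,\rho_j(\tau(u))^\gamma\|f\|_1\qquad\text{if }f\in K^\infty_\Psi\text{ and }f(0)=0. \tag{3.2}$$
Put $g=f/z$, $\varphi=\tau^{-1}$ and $h=(g\circ\varphi)\varphi'$. We have $g^*\Psi\in z^2H^\infty$, and $\overline{\varphi'}=z^2\varphi'/\varphi^2$ on $\mathbb T$. Hence $h^*\Theta_i\in z^2H^\infty$, so $h\in K^\infty_{\Theta_i}$. Moreover $\|h\|_1=\|f\|_1$, and
$$(1-|\tau(u)|^2)|h(\tau(u))|=(1-|u|^2)|g(u)|\ge(1-|u|^2)|f(u)|.$$
Thus (3.1) implies (3.2).

Now fix $z_*\in\Omega$ and put
$$\Gamma=[0,z_*],\qquad \varepsilon=\min_\Gamma\rho,\qquad S=\log(1/\varepsilon),\qquad \kappa=\gamma^2/4 .$$
Note that $\delta_1,\delta_2\ge\varepsilon$ on $\Gamma$. By Lemma 3 it suffices to reach a contradiction when $\varepsilon$ is small. All constants below, and the required smallness of $\varepsilon$, depend only on $d_1,d_2,\gamma,C_0$. Lengths are hyperbolic.

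**Step 1.** *There is a constant $B$ such that every subsegment of $\Gamma$ of length $BS$ contains, for each $j$, a point where $\rho_j\ge\varepsilon^\kappa$.*

Put $d=d_i$, $N=2d+1$ and $\eta=\kappa\gamma/(2d+3)$. Choose $B$ so that $B\ge N^{1+1/\eta}$ for both values of $i$.

Let $J\subset\Gamma$ have length $BS$. Divide $J$ into $N$ equal pieces. If the maximum of $\delta_i$ on some piece is less than $\varepsilon^\eta\max_J\delta_i$, replace $J$ by that piece and repeat. Since $\varepsilon\le\delta_i\le1$, there are at most $1/\eta$ replacements.

For the final segment $J$, put $\mu=\max_J\delta_i$. Each of its $N$ pieces has length at least $S$ and contains a point where $\delta_i\ge\varepsilon^\eta\mu$. Choose such a point in each odd-numbered piece.

Let $\tau$ map an interval $[0,b]$ onto $J$, and let $u_0<\dots<u_d$ be the preimages of the chosen points. Put $f_l=k_{u_l}x_{u_l}$, where the kernels and the vectors from (2.5) are those of $\Psi=\Theta_i\circ\tau$. By (2.10) and $\mu\geq\varepsilon$,
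$$\|f_l\|_1\lesssim\mu\,\varepsilon^{-\eta}S^2. \tag{3.3}$$
By (2.1) and (2.8), $\|I-\Psi(u_n)\Psi(u_l)^*\|\lesssim\mu S$. The ratio $(1-u_n^2)/(1-u_nu_l)$ is always at most $2$. For $l<n$ it is at most $4e^{-S}=4\varepsilon$, because $\beta(u_l,u_n)\ge S$. Together with (2.5), this gives
$$(1-u_n^2)|f_l(u_n)|\ \begin{cases}\ \ge\mu\varepsilon^\eta/d,&l=n,\\ \ \le C\mu S,&l>n,\\ \ \le C\mu S\varepsilon,&l<n.\end{cases}$$

The $d+1$ vectors $f_l(0)\in\mathbb C^d$ are linearly dependent. So there is $f=\sum c_lf_l$ with $f(0)=0$ and $\max|c_l|=1$. Choose $n$ maximizing $|c_n|\varepsilon^{-2\eta n}$. Then $|c_n|\ge\varepsilon^{2\eta d}$, and $|c_l|\le\varepsilon^{2\eta}|c_n|$ for $l>n$. Since $(2d+1)\eta<1$, for small $\varepsilon$ we obtain
$$(1-u_n^2)|f(u_n)|\ge\mu\Big[|c_n|\big(\varepsilon^\eta/d-CS\varepsilon^{2\eta}\big)-CS\varepsilon\Big]\gtrsim\mu\,\varepsilon^{(2d+1)\eta}.$$
By (3.2) and (3.3), $\rho_j(\tau(u_n))^\gamma\ge c\,\varepsilon^{(2d+2)\eta}S^{-2}$. For small $\varepsilon$ this exceeds $\varepsilon^{(2d+3)\eta}=\varepsilon^{\kappa\gamma}$, which proves Step 1.

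**Step 2.** *If $u\in\Gamma$, $w\in[0,u]$ and $\beta(w,u)\le BS$, then*
$$\rho_j(w)^\gamma\gtrsim\varepsilon^\kappa\,\delta_i(u). \tag{3.4}$$

Suppose first that $\beta(0,w)\le(B+3)S$. Take $f=k^i_ux_u$. Then $\|f\|_1\lesssim S^2\lesssim\varepsilon^{-\kappa}$ by (2.10). Also $(1-|w|^2)|f(w)|\ge\delta_i(u)/d_i$ by (2.5), since $|1-\bar uw|\le 1-|w|^2$. So (3.1) gives (3.4).

Otherwise, Step 1 provides $v\in[0,w]$ with
$$3S\le\beta(v,w)\le(B+3)S,\qquad\rho_i(v)\ge\varepsilon^\kappa.$$
Choose $\tau$ with $\tau(0)=v$, $\tau(\hat w)=w$ and $\tau(\hat u)=u$, where $0<\hat w\le\hat u<1$. Using the kernels of $\Psi=\Theta_i\circ\tau$, put
$$f=k_{\hat u}x_{\hat u}-k_0x,\qquad x=k_0(0)^{-1}k_{\hat u}(0)x_{\hat u}.$$
Then $f(0)=0$. Since $k_0(0)\ge\rho_i(v)I$, we have $\|k_0x\|_\infty\le4\varepsilon^{-\kappa}$. With (2.10) this gives $\|f\|_1\lesssim\varepsilon^{-\kappa}$. Also $1-\hat w^2\le4\varepsilon^3$, so by (2.5),
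$$(1-\hat w^2)|f(\hat w)|\ge\frac{\delta_i(u)}{d_i}-16\varepsilon^{3-\kappa}\ge\frac{\delta_i(u)}{2d_i}.$$
Now (3.2) gives (3.4).

**Step 3.** Choose $w\in\Gamma$ with $\rho(w)=\varepsilon$. There is $u\in[w,z_*]$ with $\beta(w,u)\le BS$ and $\max(\delta_1(u),\delta_2(u))\ge\varepsilon^\kappa$. Indeed, take $u=z_*$ if $\beta(w,z_*)\le BS$, and use Step 1 otherwise.

Applying (3.4) to the pair $(u,u)$ and using $\delta_j\ge\rho_j$, we see that both $\delta_1(u)$ and $\delta_2(u)$ are $\gtrsim\varepsilon^{2\kappa/\gamma}$. Now apply (3.4) to $(w,u)$, with $j$ chosen so that $\rho_j(w)=\varepsilon$. This gives
$$\varepsilon^\gamma\gtrsim\varepsilon^{\kappa+2\kappa/\gamma}\ge\varepsilon^{3\gamma/4},$$
which is false for small $\varepsilon$. ∎

## 4. Factorization

**Proposition 7.** *If $\Theta=\Theta_1\oplus\Theta_2$ is balanced, then condition (e) of Theorem 1 holds. If $F$ is bounded, the factors also belong to $L^s$ for every $s<\infty$.*

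*Proof.* **Sampling.** The set $\{\ell>0\}\subset\mathbb T$ has full measure by Lemma 3. Partition it into the maximal dyadic arcs $Q$ whose length satisfies $100|Q|\le\inf_Q\ell$. Since $\ell$ is $1$-Lipschitz, $\ell\asymp|Q|$ on $5Q$. Hence the arcs $5Q$ have bounded overlap.

We need the following estimate of Volberg–Treil type (compare [A1]):
$$\sum_Q|Q|\sup_Q|h|^s\lesssim\|h\|_s^s,\qquad h\in K^s_\vartheta,\quad1\le s<\infty. \tag{4.1}$$
To prove it, apply the submean inequality on the disk of radius $|Q|$ about $\xi\in Q$, and use (2.3). This gives
$$|Q|\,|h(\xi)|^s\lesssim\int_{5Q}(h^++\tilde h^+)^s\,dm,$$
where $h^+$ is the radial maximal function. Sum over $Q$ and use the maximal theorem in $H^s$.

Let $F\in X^r$ with $\|F\|_r=1$. The entries of $H=\bar zF\Theta_2\in H^r$ belong to $K^r_\vartheta$, because
$$\vartheta H^*=z\,\operatorname{adj}(\Theta_2)\,(F^*\Theta_1)\,\operatorname{adj}(\Theta_1)\in zH^r .$$
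Also $\|H\|=\|F\|$ a.e. So the numbers $c_Q=1+\operatorname{ess\,sup}_Q\|F\|$ satisfy $\sum|Q|c_Q^r\lesssim1$.

**Majorants.** Let $z_Q=(1-|Q|)\xi_Q$, where $\xi_Q$ is the centre of $Q$. On $Q$, the least singular value of $|Q|k^i_{z_Q}$ is at least $\rho(z_Q)/2$. This is bounded below by (2.4). On all of $\mathbb T$ we have $|Q|\,\|k^i_{z_Q}\|\lesssim\mathcal M\chi_Q$.

Put $p_1=p$, $p_2=q$ and
$$G_i=C\sum_Qc_Q^{2r/p_i}|Q|^2\,k^i_{z_Q}(k^i_{z_Q})^*,$$
with $C$ so large that $G_i\ge2c_Q^{2r/p_i}I$ on each $Q$. The Fefferman–Stein inequality states that
$$\Big\|\Big(\sum(\mathcal Mh_n)^2\Big)^{1/2}\Big\|_s\lesssim\Big\|\Big(\sum|h_n|^2\Big)^{1/2}\Big\|_s,\qquad1<s<\infty.$$
Applied to the functions $c_Q^{r/p_i}\chi_Q$, it gives
$$\int\|G_i\|^{p_i/2}\,dm\lesssim\sum|Q|c_Q^r\lesssim1. \tag{4.2}$$
By dominated convergence, the series for $G_i$ converges in $L^{p_i/2}$, hence in $L^{1/2}$. Each term, multiplied on the right by $\Theta_i$, lies in $zH^\infty$. Therefore $G_i\Theta_i\in zH^{1/2}$. If $F$ is bounded, the same inequality shows that $G_i\in L^s$ for all $s<\infty$.

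**Spectral factorization.** Consider
$$G=\begin{pmatrix}G_1&F\\F^*&G_2\end{pmatrix}.$$
Then $G\Theta\in zH^{1/2}$. On $Q$ we have $\|F\|\le c_Q=c_Q^{r/p}c_Q^{r/q}$ and $c_Q\geq 1$. Hence $G\ge I$ a.e.

The Wiener–Masani theorem [WM] states that an integrable positive definite matrix function $G_0$ with $\log\det G_0\in L^1$ equals $W_0W_0^*$, where $W_0\in H^2$ and $\det W_0$ is outer. Apply it to $G_0=G/\|G\|$, and multiply $W_0$ by the scalar outer function of modulus $\|G\|^{1/2}$. We obtain $G=WW^*$, where $W$ and $W^{-1}$ have entries in the Smirnov class $\mathcal N^+$. Consequently
$$W^*\Theta=W^{-1}G\Theta\in z\mathcal N^+ .$$

Let $W_1$ consist of the first $d_1$ rows of $W$, and $W_2$ of the remaining rows. Then
$$W_iW_i^*=G_i,\qquad W_1W_2^*=F,\qquad W_i^*\Theta_i\in z\mathcal N^+ .$$
By (4.2), $\|W_i\|_{p_i}\lesssim1$. Since $\mathcal N^+\cap L^s=H^s$, the columns of $W_i$ lie in $K^{p_i}_{\Theta_i}$. Thus $F=W_1W_2^*$ is the required sum of $d_1+d_2$ products. If $F$ is bounded, then $W_i\in L^s$ for every $s<\infty$. ∎

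## 5. Proof of Theorem 1

We need a weaker factorization that holds for all pure $\Theta_1,\Theta_2$.

**Lemma 8.** *Let $1<s<\infty$. Every $F\in X^s$ is a finite sum $\sum f_ng_n^*$ with $f_n\in K^s_{\Theta_1}$, $g_n\in K^s_{\Theta_2}$ and $\sum\|f_n\|_s\|g_n\|_s\lesssim\|F\|_s$.*

*Proof.* Suppose first that $\Theta_1(0)=0$ and $\Theta_2(0)=0$. Then both model spaces contain the constant vectors. Let $P_+$ be the Riesz projection, $F_+=P_+F$ and $F_-=F-F_+$. Then
$$F_+^*\Theta_1=F^*\Theta_1-F_-^*\Theta_1\in zH^s,\qquad F_-\Theta_2=F\Theta_2-F_+\Theta_2\in zH^s .$$
So $F=\sum_l(F_+e_l)e_l^*+\sum_le_l(F_-^*e_l)^*$, where the $e_l$ run through the standard bases, is a decomposition of the required kind.

The general case follows by Crofoot's transform. For a pure $\Theta$, put $a=\Theta(0)$, $D=(I-a^*a)^{1/2}$, $D_*=(I-aa^*)^{1/2}$ and
$$M=D_*(I-\Theta a^*)^{-1},\qquad N=(I-a^*\Theta)^{-1}D,\qquad U=D_*^{-1}(\Theta-a)N .$$
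The Möbius transform $U$ of $\Theta$ is inner and vanishes at $0$. The functions $M,N$ are invertible in $H^\infty$, and $M^*U=\Theta N$ on $\mathbb T$. Hence $MK^s_\Theta=K^s_U$. For the same reason, $F\mapsto M_1FM_2^*$ maps $X^s$ isomorphically onto the corresponding space for $U_1,U_2$. ∎

For $1<s<\infty$, the operator $P_+-\Theta P_+\Theta^*$ is a bounded projection onto $K^s_\Theta$ that sends $x/(1-\bar wz)$ to $k_wx$. So $K^\infty_\Theta$ is dense in $K^s_\Theta$. Therefore (1.1) extends to $f\in K^s_{\Theta_1}$, $g\in K^s_{\Theta_2}$ for all large $s$. If $\Phi$ is bounded, it extends to $f\in K^p_{\Theta_1}$, $g\in K^q_{\Theta_2}$.

By Lemma 8, the functional
$$L_A(F)=\int\operatorname{tr}(\Phi F)\,dm,\qquad F\in X^\infty,$$
does not depend on the choice of the symbol $\Phi$ of $A$. The Hahn–Banach theorem gives the following, for $1\le t<\infty$:

**(HB)** If $|L_A(F)|\le C\|F\|_t$ on $X^\infty$, then $A$ has a symbol with $\|\Phi\|_{t'}\lesssim C$.

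**(a) implies (b) and (e).** Proposition 7 gives (e). For $F\in X^\infty$ the factors lie in every $L^s$, $s<\infty$. Hence
$$|L_A(F)|=\Big|\sum\langle Af_n,g_n\rangle\Big|\lesssim\|A\|\,\|F\|_r,$$
and (HB) gives (b).

**(e) implies (d).** An elementary operator has a bounded symbol, so the same computation applies to any factorization as in (e).

**(b) implies (c).** This holds because $L^{r'}\subset Y$.

**(c) implies (d).** Let $R_n$ be any sequence of elementary operators, rescaled to have norm one. Put $s=\max(p,q)$. By Lemma 8 and (HB), the $R_n$ have symbols that are bounded in $L^{s'}$. So for $c\in\ell^1$, the sum $A_c=\sum c_nR_n$ is a nuclear truncated Toeplitz operator with a symbol in $L^{s'}$. For $p=q=2$ this is an $L^2$ symbol.

By (c), the closed subspace
$$\{(c,\Phi)\in\ell^1\times Y:\ \Phi\text{ is a symbol of }A_c\}$$
projects onto $\ell^1$. By the open mapping theorem, the $R_n$ have symbols that are bounded in $Y$. Since the sequence was arbitrary, (d) follows.

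**(d) implies (a).** Let $R$ be the elementary operator with symbol $\Theta_2x_2x_1^*/(z-w)$. Its norm is at most $\|k^1_wx_1\|_{p'}\|k^2_w\|_{q'}$. Let $\Phi$ be the symbol given by (d).

If $g\in K^\infty_{\Theta_2}$ and $g(0)=0$, then $x_1g^*\in X^\infty$. Computing $L_R(x_1g^*)$ with both symbols gives
$$\tilde g(w)^Tx_2=\int g^*\Phi x_1\,dm .$$
The right side is $O(\|\Phi\|_Y\|g\|_r)$, by Hölder's inequality if $r>1$ and by $H^1$–BMO duality if $r=1$. Taking the supremum over $x_2$, we get for $h=\tilde g$ and every unit vector $x_1$
$$|h(w)|\lesssim\|k^1_wx_1\|_{p'}\|k^2_w\|_{q'}\|h\|_r . \tag{5.1}$$

The condition $g(0)=0$ can be dropped. Indeed, subtracting $k^2_0\,k^2_0(0)^{-1}g(0)$ from $g$ changes $h$ by $O(\|h\|_1)$ in the supremum norm. This error is absorbed in (5.1), because $\|k^i_wx\|_s\ge|k^i_w(0)x|\ge\rho_i(0)$ for unit vectors $x$. So (5.1) holds for all $h\in K^\infty_{\Theta_2^T}$.

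Taking adjoints and using the second family of elementary operators, we get in the same way
$$|h(w)|\lesssim\|k^1_w\|_{p'}\|k^2_wx_2\|_{q'}\|h\|_r,\qquad h\in K^\infty_{\Theta_1^T}. \tag{5.2}$$
Now minimize over $x_1,x_2$ and use (2.6). For some $\gamma\in(0,1]$ and both orderings $(i,j)$ of $\{1,2\}$,
$$|h(w)|\lesssim\rho_j(w)^\gamma(1-|w|)^{-1/r}\|h\|_r,\qquad h\in K^\infty_{\Theta_i^T}. \tag{5.3}$$
If $r=1$, Proposition 6 applied to $\Theta_1^T,\Theta_2^T$ proves (a).

Let $r>1$, and put $\Theta=\Theta_1\oplus\Theta_2$. Let $h_{i,w}$ be the function $k_wx_w$ of (2.5) for $\Theta_i^T$. With $y=1-|w|$ it satisfies $|h_{i,w}(w)|\gtrsim\delta_i(w)/y$.

Suppose that $\det\Theta$ is not one-component. Take $w$ from Lemma 5, and choose $i$ with $\delta_i(w)\ge\varepsilon/2$. On $\mathbb T$, the kernel of $\Theta$ dominates in norm those of $\Theta_1,\Theta_2$ and their transposes. So (5.1) or (5.2), applied to $h_{i,w}$, gives
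$$\frac\varepsilon y\lesssim\varepsilon^{1/p'+1/q'+1/r}\,y^{-1/p-1/q-1/r'}=\frac{\varepsilon^2}y .$$
This is false for small $\varepsilon$. Hence $\det\Theta$ is one-component.

Applying (5.3) to $h_{i,w}$ for arbitrary $w$, and using (2.6), gives $\delta_i\lesssim\rho_j^\gamma$ in $\mathbb D$. Let $z\in\Omega$ and $w\in[0,z]$. Lemma 3 for $\det\Theta$ gives $\delta(w)\gtrsim1$, so $\delta_i(w)\gtrsim1$ for some $i$. Then $\delta_j(w)\ge\rho_j(w)\gtrsim1$, and in turn $\rho_i(w)\gtrsim1$. Thus $\Theta$ satisfies (G3) and is balanced. ∎

## 6. Proof of Theorem 2

Now $\theta$ is scalar, $\rho=\delta=1-|\theta|$, and $1\le p<q<\infty$. For a weight $V\geq 0$ and $1\le s<\infty$, let $[V]_s$ be the least constant in
$$\int|f|^sV\,dm\le[V]_s\|f\|_s^s,\qquad f\in K^s_\theta .$$
Testing on $k_0$ shows that $\|V\|_1\lesssim[V]_s$. Continuous functions are dense in $K^s_\theta$ by a theorem of Aleksandrov (see [BBK, §1.2]). So, by Fatou's lemma, $V\,dm\in\mathcal C_s(\theta)$ if and only if $[V]_s<\infty$.

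Assume that $[V]_q<\infty$ always implies $[V]_p<\infty$. We must show that $\theta$ is one-component. First,
$$[V]_p\lesssim[V]_q\quad\text{for all }V.$$
Otherwise there are $V_n$ with $[V_n]_q\le1$ and $[V_n]_p\ge4^n$, and $\sum2^{-n}V_n$ contradicts the assumption.

Fix $w\in\mathbb D$, and put $a=\theta(w)$ and $y=1-|w|$. Suppose that $V$ is a Muckenhoupt $A_q$ weight with
$$V|\theta-a|^q\le2^q. \tag{6.1}$$
For $f\in K^q_\theta$ we have $P_+(\bar\theta f)=0$, so $f=P_+((1-a\bar\theta)f)$. Since $P_+$ is bounded on $L^q(V)$ (Hunt–Muckenhoupt–Wheeden), (6.1) gives $[V]_q\lesssim1$. Hence $[V]_p\lesssim1$. Using $d\omega_w\le(2/y)\,dm$, Jensen's inequality and the subharmonicity of $\log|f|$, we obtain
$$y\,|f(w)|^p\exp\Big(\int\log V\,d\omega_w\Big)\lesssim\|f\|_p^p,\qquad f\in K^p_\theta. \tag{6.2}$$
The constant is independent of $w$, and depends on $V$ only through a bound for its $A_q$ characteristic.

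**The case $p=1$.** Fix $0<\gamma<\min(1,q-1)$. Put $\phi=1-\bar a\theta$ and $V=|\phi|^{-\gamma}$. Then (6.1) holds.

Since $\operatorname{Re}\phi>0$, we have $|\phi|^\alpha\le\operatorname{Re}(\phi^\alpha)/\cos(\pi\alpha/2)$ for $-1<\alpha<1$. Thus $\int|\phi|^\alpha\,d\omega_z\lesssim|\phi(z)|^\alpha$ for all $z\in\mathbb D$. Taking $\alpha=-\gamma$ and $\alpha=\gamma/(q-1)$ shows that $V\in A_q$, uniformly in $w$.

As $\phi$ is outer, (6.2) reads $y|f(w)|\lesssim(1-|a|^2)^\gamma\|f\|_1$. By Proposition 6 with $\Theta_1=\Theta_2=\theta$, the function $\theta$ is one-component.

**The case $p>1$.** Suppose that $\theta$ is not one-component, and take $w$ from Lemma 5. Fix $\lambda\in(p-1,q-1)$. On $\mathbb T$ define
$$\psi(\xi)=\frac y{|\xi-w|},\qquad \sigma=|\theta-a|^{q/\lambda}\psi^{1/(2\lambda)},\qquad V=\psi^{1/2}(\mathcal M\sigma)^{-\lambda}.$$
Since $\mathcal M\sigma\ge\sigma$ a.e., (6.1) holds.

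By the Coifman–Rochberg theorem, $(\mathcal Mg)^\alpha\in A_1$ for $0<\alpha<1$ and nonzero $g\in L^1$, with a characteristic bounded in terms of $\alpha$. Since $\psi\asymp\mathcal M\chi_{E_1}$, both $V_1=\psi^{1/2}$ and $V_2=(\mathcal M\sigma)^{\lambda/(q-1)}$ are $A_1$ weights with uniform bounds. Hence $V=V_1V_2^{1-q}\in A_q$, uniformly in $\varepsilon$.

Lemma 5 with $s=q/\lambda>1$ gives
$$\int_{E_j}\sigma\,dm\lesssim\sum_{n\le j}e^{-n/(2\lambda)}\varepsilon\,n^{q/\lambda}m(E_n)\lesssim\varepsilon\,m(E_j). \tag{6.3}$$
Let $J$ be an arc that meets $E_j$ and is not contained in $E_{j+1}$. If $n$ is least with $J\subset E_n$, then $m(J)\gtrsim m(E_n)$. So (6.3) implies
$$\mathcal M\sigma\le\mathcal M(\sigma\chi_{E_{j+1}})+C\varepsilon\quad\text{on }E_j .$$
The weak $(1,1)$ inequality and (6.3) now give $\int_{E_j}(\mathcal M\sigma)^{1/2}\,dm\lesssim\varepsilon^{1/2}m(E_j)$. Since $d\omega_w/dm\lesssim y^{-1}\sum_je^{-2j}\chi_{E_j}$, it follows that
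$$\int(\mathcal M\sigma)^{1/2}\,d\omega_w\lesssim\varepsilon^{1/2}.$$

Also $\int\log\psi\,d\omega_w=-\log(1+|w|)$. By Jensen's inequality, $\exp\int\log V\,d\omega_w\gtrsim\varepsilon^{-\lambda}$. Finally, take $f=k_w$ in (6.2) and use Lemma 5:
$$y\,(\varepsilon/y)^p\,\varepsilon^{-\lambda}\lesssim\varepsilon\,y^{1-p}.$$
Thus $\varepsilon^{p-1-\lambda}\lesssim1$. This is false for small $\varepsilon$, because $\lambda>p-1$. ∎

## 7. Sharpness

**BMO cannot be replaced by $L^t$ with $t<\infty$.** Let $\theta$ be the Blaschke product with zeros $a_n\in[0,1)$, where $\beta(0,a_n)=n^2$ for $n\ge0$. Then
$$\max_ne^{-\beta(z,a_n)}\le1-|\theta(z)|^2\le4\sum_ne^{-\beta(z,a_n)}.$$
So $\delta\to0$ along the hyperbolic midpoints of consecutive zeros. By Lemma 3, $\theta$ is not one-component.

The upper bound also shows that $\Omega$ lies within a bounded hyperbolic distance of the zeros. Hence $\ell(\xi)\asymp|1-\xi|$, and each dyadic length occurs boundedly often among the arcs $Q$ of Section 4. The lower bound gives $\rho(z_Q)\gtrsim\exp(-C\sqrt{\log(1/|Q|)})$. Therefore $\sum|Q|\rho(z_Q)^{-s}<\infty$ for every $s<\infty$.

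Let $1<t<\infty$, $\Theta_1=\Theta_2=\theta$, and $F\in X^\infty$ with $\|F\|_{t'}=1$. The preceding observations hold equally for $\vartheta=\theta^2$. Repeat the proof of Proposition 7 with
$$G_1=G_2=C\sum_Q\rho(z_Q)^{-2}c_Q|Q|^2|k_{z_Q}|^2 .$$
Again $G_i\ge2c_Q$ on $Q$, and $G_i\in L^s$ for all $s<\infty$. By Hölder's inequality and (4.1) with exponent $t'$,
$$\|G_i\|_1\lesssim\sum|Q|c_Q\rho(z_Q)^{-2}\lesssim1.$$
By (HB), every bounded truncated Toeplitz operator on $K^2_\theta$ has a symbol in $L^t$ for each $t<\infty$. By Theorem 1, some of them have no symbol in BMO.

**Theorem 2 fails for $0<p<q<1$.** Let $\theta$ be a Blaschke product whose zeros accumulate at every point of $\mathbb T$. It is not one-component, since $\ell\equiv0$.

Let $0<p<1$, $\mu\in\mathcal C_p(\theta)$, and fix an integer $n>1/p$. For distinct zeros $a_1,\dots,a_n$, the function $\prod_l(1-\bar a_lz)^{-1}$ belongs to $K^\infty_\theta$. Let the $a_l$ tend to $n$ equally spaced points spanning a short arc $J$. These functions converge in $L^p$ to a function $f$ with $|f|\ge|J|^{-n}$ on $J$ and $\|f\|_p^p\lesssim|J|^{1-np}$. Fatou's lemma gives $|\mu|(J)\lesssim|J|$. Hence $\mathcal C_p(\theta)=L^\infty\,dm$ for every $p<1$.

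## References

[A1] A. B. Aleksandrov, *A simple proof of a theorem of Volberg and Treil concerning imbeddings for coinvariant subspaces of the shift operator*, Zap. Nauchn. Sem. POMI 217 (1994), 26–35.

[A2] A. B. Aleksandrov, *On imbedding theorems for coinvariant subspaces of the shift operator. II*, Zap. Nauchn. Sem. POMI 262 (1999), 5–48.

[BBK] A. Baranov, R. Bessonov, V. Kapustin, *Symbols of truncated Toeplitz operators*, J. Funct. Anal. 261 (2011); arXiv:1009.5123.

[BCFMT] A. Baranov, I. Chalendar, E. Fricain, J. Mashreghi, D. Timotin, *Bounded symbols and reproducing kernel thesis for truncated Toeplitz operators*, J. Funct. Anal. 259 (2010); arXiv:0909.0131.

[CP] M. C. Câmara, J. R. Partington, *Asymmetric truncated Toeplitz operators and Toeplitz operators with matrix symbol*, arXiv:1504.06446.

[Ga] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[KT] R. Khan, D. Timotin, *Matrix valued truncated Toeplitz operators: basic properties*, Complex Anal. Oper. Theory 12 (2018).

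[Ku] P. Kulikov, *Bounded symbols of Toeplitz operators on Paley–Wiener spaces and a weak factorization theorem*, arXiv:2510.01374.

[Lo] S. Looi, *Bounded symbols and one-component geometry*, arXiv:2610.31382.

[Ma] P. Ma, *Bounded symbols and one-component inner functions*, arXiv:2610.28417.

[NR] A. Nicolau, A. Reijonen, *A characterization of one-component inner functions*, arXiv:2001.05188.

[Sa] D. Sarason, *Algebraic properties of truncated Toeplitz operators*, Oper. Matrices 1 (2007), 491–526.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993, Chapters II and V.

[Vo] A. Volberg, *Factorization of polynomials with estimates of norms*, Oper. Theory Adv. Appl. 149 (2004).

[WM] N. Wiener, P. Masani, *The prediction theory of multivariate stochastic processes, I*, Acta Math. 98 (1957), 111–150.
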